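\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\SP}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\title{Birational Rigidity of Conic Bundles in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a standard conic bundle $X\to S$ of any dimension over a perfect field of any characteristic, we prove that $X$ has only one structure of Mori fiber space if $4K_S+\Delta$ is pseudoeffective. Sarkisov proved this in characteristic $0$, and for threefolds in characteristic $>3$. Our proof uses neither the minimal model program nor resolution of singularities in dimension $>2$. It covers the nonreduced discriminants and the wild conic bundles of characteristic $2$. We also prove that the plurigenera of $3K_S+\Delta$ depend only on the generic fiber.
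\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\mni
In characteristic $2$ the discriminant of a conic bundle can be nonreduced, and it can vanish identically. We begin with definitions that allow for this. Readers who know them may go directly to Theorem \ref{thm-main}.

\mni
Let $k$ be a perfect field, and let $S$ be a smooth, connected, projective $k$-scheme of positive dimension with function field $K$. Let $V$ be a locally free $\OO_S$-module of rank $3$, let $L$ be an invertible $\OO_S$-module, and let $q:V\to L$ be a nonzero quadratic form. The associated \textbf{conic bundle} is the zero scheme $X$ of $q$ in the bundle $\PP(V)$ of lines in $V$, with its projection
$$
\pi:X\to S.
$$
We do not require $\pi$ to be flat. The conic bundle is \textbf{standard} if $X$ is $k$-smooth and the inverse image of every prime divisor of $S$ is integral. The generic fiber $X_K$ is then a regular plane conic. If it is not $K$-smooth, which can happen in characteristic $2$, the conic bundle is \textbf{wild}.

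\mni
The \textbf{discriminant class} is the divisor class
$$
\Delta=3c_1(L)-2c_1(V).
$$
Except in the wild case, it is represented by the zero scheme of the half-discriminant of $q$, whose support is the locus of singular fibers, cf. \cite{Tan}.

\mni
A \textbf{divisorial valuation} of a function field over $k$ is the order of vanishing $v=\ord_E$ along a prime divisor $E$ of some normal model. For a smooth model $Z$ on which $v$ has a center, the \textbf{discrepancy} $a(v,Z)$ is the order along $E$ of a generator of $\omega_Z$ at that center. For a normal model with $\QQ$-Cartier canonical class, it is defined in the same way from pluricanonical forms. Such a model is \textbf{terminal} if $a(v,Z)>0$ whenever the center has codimension $\geq 2$.

\mni
A \textbf{Mori fiber space} is a morphism $f:Y\to T$ of normal projective varieties, with $f_*\OO_Y=\OO_T$ and $\dim T<\dim Y$, such that $Y$ is $\QQ$-factorial and terminal, $-K_Y$ is $f$-ample, and the relative Picard number is $1$.

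\subsection{Uniqueness of the Mori Fiber Structure}

\mni
A birational map $Y\dashrightarrow X$ identifies $k(Y)$ with $k(X)$. Thus, for a dominant morphism $Y\to T$, we can compare the subfields $k(T)$ and $K$.

\begin{thm}[Birational Rigidity of Conic Bundles] \label{thm-main}
Let $\pi:X\to S$ be a standard conic bundle over a perfect field such that $4K_S+\Delta$ is pseudoeffective. For every Mori fiber space $Y\to T$, every birational map $Y\dashrightarrow X$ identifies $k(T)$ with $K$ and restricts to an isomorphism of generic fibers.
\end{thm}

\mni
In particular, $X$ is not rational, and every birational self-map of $X$ preserves $\pi$. For surfaces the theorem goes back to Iskovskikh, \cite{Isk}. In higher dimension the closest earlier result is the following.

\begin{thm}[Sarkisov's Theorem] \cite{Sar80}, \cite{Sar82}
Let $\pi$ be a flat, standard conic bundle over an algebraically closed field of characteristic $0$. If $4K_S+\Delta$ is effective, then $\pi$ is the only conic bundle structure on $X$ up to birational equivalence.
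\end{thm}

\mni
For the formulation with Mori fiber spaces, and for other proofs, see \cite{Cor}, \cite{Puk} and \cite{Pro}. These proofs resolve the indeterminacy of a birational map or run the Sarkisov program. The threefold case, \cite{Sar80}, extends to positive characteristic, but Koll\'ar points out that it is stated in the literature only for characteristic $\neq 2,3$, \cite[after Theorem 3]{Kol17}. We know of no earlier proof in those two characteristics, nor in dimension $\geq 4$ in any positive characteristic.

\mni
More is known about irrationality of threefolds. Prym varieties apply in characteristic $\neq 2$, \cite{Bea}. In characteristic $2$ there are criteria of Artin--Mumford type, \cite{ABBB}, \cite{AA}. Over $\mathbb{C}$, a standard conic bundle over a rational surface is irrational as soon as $2K_S+\Delta$ is effective, \cite{CKPZ}, and the nonrigid ones are birationally bounded, \cite{PS}. Theorem \ref{thm-main} removes the restrictions on characteristic and dimension from Sarkisov's Theorem. It does not improve the coefficient $4$.

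\begin{prob}
In positive characteristic, is every standard conic bundle with pseudoeffective $2K_S+\Delta$ irrational?
\end{prob}

\subsection{Adjoint Divisors on Birational Models}

\mni
Let $Y$ be a normal projective variety with a birational map $\phi:Y\dashrightarrow X$. The map $\rho=\pi\circ\phi$ is regular in codimension $1$, so divisor classes on $S$ pull back to Weil divisor classes on $Y$. Since $X_K$ is a regular curve, $\phi^{-1}$ restricts to a morphism
$$
j:X_K\to Y.
$$
Degrees on $X_K$ are always taken over $K$. Theorem \ref{thm-main} follows from the next result, which has no hypothesis on $4K_S+\Delta$ or on the singularities of $Y$.

\begin{thm}[Effectivity of Adjoint Divisors] \label{thm-adj}
Let $\pi:X\to S$ be a standard conic bundle, and let $Y$ be as above. For every semiample Cartier divisor $M$ on $Y$, with $2\mu=\deg j^*M$, the class
$$
M+\mu K_Y-\frac{\mu}{4}\,\rho^*(4K_S+\Delta)
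$$
is $\QQ$-linearly equivalent to an effective $\QQ$-divisor.
\end{thm}

\mni
Call a surjective morphism $f:Y\to T$ of normal projective varieties, of dimensions $n>m$, \textbf{canonically negative} if there are ample divisors $A$ on $T$ and $H$ on $Y$ with
$$
K_Y\cdot (f^*A)^m\cdot H^{n-m-1}<0.
$$
This holds when the generic fiber has ample anticanonical class, even if the geometric fibers are nonreduced.

\begin{cor}[Fibrations with Arbitrary Singularities] \label{cor-neg}
For $X$ as in Theorem \ref{thm-main}, every canonically negative morphism $Y\to T$ with $Y$ birational to $X$ satisfies $k(T)\subset K$.
\end{cor}

\subsection{Birational Invariants of the Discriminant}

\mni
The main local step is Proposition \ref{prop-weight}. It bounds how far the discriminant can drop when the conic bundle is remodeled along a divisor over $S$. It has the following global consequence.

\begin{thm}[Invariance of Plurigenera] \label{thm-pluri}
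Let $X\to S$ and $X'\to S'$ be standard conic bundles, with discriminant classes $\Delta$ and $\Delta'$. An identification $k(S)=k(S')$, together with an isomorphism of generic fibers, induces an isomorphism of graded rings
$$
\bigoplus_{m\geq 0}H^0\bigl(S,m(3K_S+\Delta)\bigr)\cong
\bigoplus_{m\geq 0}H^0\bigl(S',m(3K_{S'}+\Delta')\bigr),
$$
compatible with the identification of function fields.
\end{thm}

\begin{cor}[Hypersurfaces of Bidegree $(d,2)$] \label{cor-hyp}
Let $r\geq 2$ and $3d\geq 4(r+1)$. Every smooth hypersurface $X\subset\PP^r_k\times\PP^2_k$ of bidegree $(d,2)$ satisfies the conclusion of Theorem \ref{thm-main}, and it is not rational over $\overline{k}$. If $X$ is birational to a smooth hypersurface of bidegree $(d',2)$ with $d'\geq 1$, then $d'=d$ and the birational map covers a linear automorphism of $\PP^r_k$.
\end{cor}

\begin{rmk}
The proof follows the Noether--Fano method. Pushing forward the self-intersection of a linear system to $S$ is the idea of the proofs in characteristic $0$, cf. \cite{Sar82}, \cite{Puk}. Here that pushforward is written as a resultant. The count of multiplicities in Lemma \ref{lem-surface} is classical for surfaces, cf. \cite{Isk}. The quantity estimated in Proposition \ref{prop-weight} is the one in Koll\'ar's notion of stability for forms over a discrete valuation ring, \cite{Kol97}. We estimate it by differentiating $q$, without using the singularities of the discriminant divisor.
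\end{rmk}

\section{Conics over a Discrete Valuation Ring} \label{sec-dvr}

\mni
For ternary forms $q,g_1,g_2$ of degrees $2,\mu,\mu$, denote the resultant by $\Res(q,g_1,g_2)$. We use the following properties, \cite{Jou}. Over a field, it vanishes precisely when the forms have a common geometric zero. It is homogeneous of degree $\mu^2$ in $q$ and of degree $2\mu$ in each $g_i$. It depends on $g_i$ only modulo $q$. Finally, for a linear substitution $\sigma$,
\begin{equation} \label{eq-subst}
\Res(q\circ\sigma,g_1\circ\sigma,g_2\circ\sigma)=(\det\sigma)^{2\mu^2}\Res(q,g_1,g_2).
\end{equation}

\mni
Let $u$ be a divisorial valuation of $K$, with valuation ring $O$ and uniformizer $t$. A \textbf{good conic} over $O$ is a regular, $O$-flat conic $C=\text{Zero}(q')\subset\PP^2_O$ whose closed fiber is integral. Since $k$ is perfect, $C$ is essentially smooth over $k$. Thus discrepancies over $C$ are defined.

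\begin{lem} \label{lem-model}
Let $q$ be a ternary quadratic form over $K$ defining a regular conic. There exist $\sigma\in\GL_3(K)$ and an integer $\kappa$ such that $t^{-\kappa}q\circ\sigma$ defines a good conic over $O$.
\end{lem}

\begin{proof}
The ring $O$ is excellent, so the conic has a regular projective $O$-model by Lipman's theorem, \cite[Theorem 8.3.44]{Liu}. Choose such a model $C$ whose closed fiber $F$ has as few components as possible. By Castelnuovo's criterion, \cite[Theorem 9.3.8, Proposition 9.3.10]{Liu}, no component $G$ of $F$ has both $K_C\cdot G<0$ and $G^2<0$.

\mni
Since $K_C\cdot F=-2$, some component $G$ has $K_C\cdot G<0$. Then $G^2=0$. Since $F$ is connected, it follows that $F=cG$ for an integer $c\geq 1$. By adjunction $\omega_G$ has negative degree, so $h^1(\OO_G)=0$. Computing over the residue field of $O$,
$$
-2=c\deg\omega_G=-2c\,h^0(\OO_G).
$$
Thus $c=1$, and $F$ is an integral Gorenstein curve with $h^0(\OO_F)=1$ and $h^1(\OO_F)=0$. Such a curve is embedded as a plane conic by $\omega_F^{-1}$, \cite[Tag 0C6N]{Stacks}.

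\mni
Since $H^1(F,\omega_F^{-1})=0$, this embedding extends to an embedding of $C$ as a conic in $\PP^2_O$. On the generic fiber, this embedding and the original one are both given by the complete anticanonical system. So they differ by an element of $\GL_3(K)$.
\end{proof}

\mni
Now let $C=\text{Zero}(q')$ be a good conic. Let $v$ be a divisorial valuation of its function field with $v|_K=eu$ for an integer $e\geq 1$. For a form $g$ of degree $\mu$ over $K$, write
$$
v_C(g)=v(g/x^\mu),
$$
where $x$ is a homogeneous coordinate that does not vanish at the center of $v$ on $C$.

\begin{lem} \label{lem-surface}
For forms $g_1,g_2$ of degree $\mu\geq 1$ over $K$ with $\Res(q',g_1,g_2)\neq 0$,
$$
e\,u\bigl(\Res(q',g_1,g_2)\bigr)\ \geq\ 2\mu\bigl(v_C(g_1)+v_C(g_2)\bigr)-4\mu^2a(v,C).
$$
\end{lem}

\begin{proof}
Multiplying one $g_i$ by $t$ adds $2\mu e$ to both sides. The closed fiber $F$ is a prime divisor with equation $t$. So we may assume that each $g_i$ has order $0$ along $F$. Then $g_i$ is a regular section of $\OO_C(\mu)$, and modulo $q'$ it has coefficients in $O$. Its zero scheme $D_i\subset C$ is finite and flat of degree $2\mu$ over $O$.

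\mni
After an unramified extension of $O$, there is a linear form $x$ that vanishes nowhere on $D_1$. By Poisson's formula, \cite{Jou}, the resultant is a unit times the norm of $g_2/x^\mu$ from $D_1$ to $\SP O$. Therefore
$$
u\bigl(\Res(q',g_1,g_2)\bigr)=\text{length}_O(\OO_{D_1\cap D_2})=:D_1\cdot D_2.
$$

\mni
Blow up the center of $v$ repeatedly until it is a divisor. This takes finitely many steps, possibly none, \cite{Abh}. Let $P_1,\dots,P_N$ be the points blown up. Let $p_l$ be the minimum of $v$ on the maximal ideal of $P_l$, and let $\nu_{i,l}$ be the multiplicity at $P_l$ of the strict transform of $D_i$. The total transform of the $l$-th exceptional divisor has value $p_l$, so that
$$
v_C(g_i)=\sum_l p_l\nu_{i,l},\qquad a(v,C)=\sum_l p_l.
$$
Since $t$ vanishes at every $P_l$, we have $0<p_l\leq e$. Since multiplicities do not increase under blowing up, also $\nu_{i,l}\leq D_i\cdot F=2\mu$. Thus $(2\mu-\nu_{1,l})(2\mu-\nu_{2,l})\geq 0$. Expanding this, the right side of the asserted inequality is
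$$
\sum_l p_l\bigl(2\mu\nu_{1,l}+2\mu\nu_{2,l}-4\mu^2\bigr)
\ \leq\ \sum_l p_l\,\nu_{1,l}\nu_{2,l}
\ \leq\ e\sum_l\nu_{1,l}\nu_{2,l}.
$$
By Noether's formula for intersection numbers, the last sum is at most $D_1\cdot D_2$.
\end{proof}

\section{Proof of Theorem \ref{thm-pluri}} \label{sec-pluri}

\mni
Let $\pi:X\to S$ be a standard conic bundle, and let $u$, $O$, $t$ be as in the previous section. Denote by $s\in S$ the generic point of the center of $u$, and put $\alpha=a(u,S)$. Trivialize $V$ and $L$ at $s$. Then $q$ is a ternary form with coefficients in $\OO_{S,s}\subset O$. Its polar form is
$$
b(y,z)=q(y+z)-q(y)-q(z).
$$

\begin{lem} \label{lem-der}
Assume that $s$ has codimension $\geq 2$. For every $k$-derivation $\partial$ of $\OO_{S,s}$ and every $h\in K$, we have $u(\partial h)\geq u(h)-\alpha$.
\end{lem}

\begin{proof}
Let $\Omega^{\log}\subset\Omega_{K/k}$ be the $O$-module generated by $\Omega_{O/k}$ and $dt/t$. It is free of rank $\dim S$, and it contains $dh/h$ for every $h\in K^\times$. The inclusion
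$$
\Omega_{S/k,s}\otimes O\to\Omega^{\log}
$$
has determinant of valuation $\alpha+1$. Thus the exponents of its elementary divisors add up to $\alpha+1$.

\mni
Let $t_1,t_2$ be part of a regular system of parameters at $s$. Since $k$ is perfect, $dt_1,dt_2$ are part of a basis of the source. Each $dt_i=t_i(dt_i/t_i)$ lies in $t\Omega^{\log}$. So at least two exponents are positive, and hence every exponent is at most $\alpha$. It follows that $t^\alpha dh/h$ lies in $\Omega_{S/k,s}\otimes O$. Contracting with $\partial$ gives the lemma.
\end{proof}

\begin{lem} \label{lem-sing}
Assume that $s$ has codimension $\geq 2$. Let $z\in O^3$ be nonzero modulo $t$. If $c$ is an integer with $q(z)\in t^cO$ and $b(z,O^3)\subset t^cO$, then $c\leq\alpha$.
\end{lem}

\begin{proof}
We may assume that $c>0$. The reduction of $z$ then gives a point of $X$ at which the derivatives of $q$ in the fiber directions all vanish. Since $X$ is smooth, some derivative in a base direction does not vanish there. In other words, there is a derivation $\partial$ of $\OO_{S,s}$ such that $(\partial q)(z)$ is a unit of $O$, where $\partial q$ is obtained by differentiating the coefficients of $q$. In $K$ we have the identity
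$$
(\partial q)(z)=\partial\bigl(q(z)\bigr)-b(z,\partial z).
$$
By Lemma \ref{lem-der}, the first term on the right has valuation $\geq c-\alpha$. Also $\partial z\in t^{-\alpha}O^3$, so the second term has valuation $\geq c-\alpha$. Thus $0\geq c-\alpha$.
\end{proof}

\begin{prop}[Weight Inequality] \label{prop-weight}
For every divisorial valuation $u$ of $K$, for every $\sigma\in\GL_3(K)$, and for every integer $\kappa$ such that $t^{-\kappa}q\circ\sigma$ has coefficients in $O$,
$$
3\kappa-2u(\det\sigma)\leq 3\alpha.
$$
\end{prop}

\begin{proof}
Replacing $(\sigma,\kappa)$ by $(t\sigma,\kappa+2)$ does not change the left side. So, by the theory of elementary divisors, we may assume that there are a basis $z_0,z_1,z_2$ of $O^3$ and integers $0=w_0\leq w_1\leq w_2$ such that the vectors $t^{w_i}z_i$ form a basis of $\sigma(O^3)$. Then $u(\det\sigma)=w_1+w_2$, and
\begin{equation} \label{eq-coeff}
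u\bigl(q(z_i)\bigr)\geq\kappa-2w_i,\qquad u\bigl(b(z_i,z_l)\bigr)\geq\kappa-w_i-w_l.
\end{equation}
Since $3\kappa-2u(\det\sigma)=2(\kappa-w_2)+(\kappa-2w_1)$, it suffices to prove that
$$
\kappa-w_2\leq\alpha\qquad\text{and}\qquad\kappa-2w_1\leq\alpha.
$$

\mni
First assume that $s$ has codimension $\geq 2$. By \eqref{eq-coeff}, Lemma \ref{lem-sing} applies to $z_0$ with $c=\kappa-w_2$. This gives the first inequality. Next choose $z\in Oz_0+Oz_1$, nonzero modulo $t$, with $b(z,z_2)=0$. By \eqref{eq-coeff}, each of $q(z)$, $b(z,z_0)$ and $b(z,z_1)$ has valuation $\geq\kappa-2w_1$. So Lemma \ref{lem-sing} applies to $z$ with $c=\kappa-2w_1$. This gives the second inequality.

\mni
Now assume that $s$ has codimension $1$. Then $O=\OO_{S,s}$ and $\alpha=0$, and $q$ defines a good conic. If $\kappa>2w_1$, then the closed fiber contains the line through $z_0$ and $z_1$, although it is an integral conic. So $\kappa\leq 2w_1$. Suppose that $\kappa>w_2$. Then $\kappa\geq 1$, hence $w_2\geq w_1\geq 1$, and hence $\kappa\geq 2$. By \eqref{eq-coeff},
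$$
q(z_0+y_1z_1+y_2z_2)\in\langle t,y_1,y_2\rangle^2.
$$
This contradicts regularity of the conic. So $\kappa\leq w_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pluri}]
Let $q':V'\to L'$ define $X'$. Both generic fibers are anticanonically embedded. So their isomorphism is induced by $K$-linear isomorphisms $V'_K\to V_K$ and $L'_K\to L_K$ that carry $q'$ to $q$. These identify the generic stalks of
$$
\mathcal{N}=\omega_S^{\otimes 3}\otimes L^{\otimes 3}\otimes(\det V)^{\otimes -2}
$$
and of the corresponding sheaf $\mathcal{N}'$ on $S'$.

\mni
Let $u$ be the valuation of a prime divisor of $S'$. Trivialize all sheaves at the centers of $u$. The two linear isomorphisms become a matrix $\sigma$ and a scalar $c$ with $q\circ\sigma=cq'$. A generator of $\mathcal{N}$ is then a generator of $\mathcal{N}'$ times an element of valuation
$$
3\alpha-3u(c)+2u(\det\sigma).
$$
This is nonnegative by Proposition \ref{prop-weight}. Thus every global section of $\mathcal{N}^{\otimes m}$ is a section of $(\mathcal{N}')^{\otimes m}$ that is regular in codimension $1$, hence everywhere on $S'$. The opposite inclusion follows by symmetry.
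\end{proof}

\section{Proof of Theorem \ref{thm-adj}} \label{sec-adj}

\mni
Let $\pi:X\to S$ be a standard conic bundle. Let $D_1,D_2$ be linearly equivalent effective divisors on $X$ whose restrictions to $X_K$ are disjoint and have degree $2\mu$, for an integer $\mu\geq 1$.

\mni
By Riemann--Roch, every invertible sheaf of degree $0$ on $X_K$ is trivial. Since $\pi$ is standard, every prime divisor of $X$ that does not dominate $S$ is a pullback. So there is an invertible sheaf $B$ on $S$ with
$$
\OO_X(D_i)\cong\OO_X(\mu)\otimes\pi^*B.
$$
Invertible sheaves on $\PP^2$ have no first cohomology. Thus, locally on $S$, the equation of $D_i$ lifts to a form $g_i$ of degree $\mu$ with regular coefficients, unique modulo $q$. By homogeneity and \eqref{eq-subst}, the functions $\Res(q,g_1,g_2)$ glue to a global section of
$$
L^{\otimes\mu^2}\otimes B^{\otimes 4\mu}\otimes(\det V)^{\otimes -2\mu^2}.
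$$
This section is nonzero at the generic point. Denote its zero divisor by $R$.

\mni
By adjunction, $\omega_X$ is $\OO_X(-1)\otimes\pi^*(\omega_S\otimes L\otimes\det V^\vee)$. So $D_1+\mu K_X$ is the pullback of $c_1(B)+\mu(K_S+c_1(L)-c_1(V))$. Comparing this with the class of $R$ gives
\begin{equation} \label{eq-class}
4\mu(D_1+\mu K_X)\sim\pi^*\bigl(R+\mu^2(4K_S+\Delta)\bigr).
\end{equation}

\begin{prop}[Vanishing of the Resultant] \label{prop-res}
For every divisorial valuation $v$ of $k(X)$, with $m_v=\min(v(D_1),v(D_2))$,
$$
v(\pi^*R)\geq 4\mu\bigl(m_v-\mu\,a(v,X)\bigr).
$$
\end{prop}

\begin{proof}
If $v$ is trivial on $K$, then it is the valuation of a closed point of $X_K$, and both sides are $0$.

\mni
Otherwise $v|_K=eu$ for an integer $e\geq 1$ and a normalized discrete valuation $u$. The residue field of $v$ has transcendence degree at most $1$ over that of $u$. So the residue field of $u$ has transcendence degree $\dim S-1$ over $k$. By Zariski's lemma, \cite[Lemma 2.45]{KM}, $u$ is divisorial. Use the notation of Section \ref{sec-pluri}, and also trivialize $B$ at $s$.

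\mni
By Lemma \ref{lem-model}, there are $\sigma$ and $\kappa$ such that $q'=t^{-\kappa}q\circ\sigma$ defines a good conic $C$. Put $\delta=u(\det\sigma)$ and $g_i'=g_i\circ\sigma$. By \eqref{eq-subst},
\begin{equation} \label{eq-res}
u(R)=u\bigl(\Res(q',g_1',g_2')\bigr)+\mu^2(\kappa-2\delta).
\end{equation}

\mni
To compare the discrepancies, let $\varpi$ generate $\omega_S$ at $s$, and put
$$
\Omega=x_0\,dx_1\wedge dx_2-x_1\,dx_0\wedge dx_2+x_2\,dx_0\wedge dx_1.
$$
For a nonzero linear form $\ell$ over $K$, let $\eta_\ell$ be the Poincar\'e residue along $X$ of $\varpi\wedge\Omega/(q\ell)$. The rational $\mu$-canonical form
$$
\theta_i=(\ell^\mu/g_i)\,\eta_\ell^{\otimes\mu}
$$
does not depend on $\ell$. If $\ell$ is a coordinate that does not vanish at the center of $v$ on $X$, then $\eta_\ell$ generates $\omega_X$ there. So $\theta_i$ has order $\mu a(v,X)-v(D_i)$ along $v$.

\mni
Now compute the same order on $C$. The substitution $\sigma$ multiplies $\Omega$ by $\det\sigma$, and it turns $q$ into $t^\kappa q'$. Also $\varpi$ is $t^\alpha$ times a generator of the canonical module of $O$. Therefore
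\begin{equation} \label{eq-disc}
\mu a(v,X)-v(D_i)=\mu a(v,C)-v_C(g_i')+\mu e(\alpha+\delta-\kappa).
\end{equation}
Combining \eqref{eq-res}, Lemma \ref{lem-surface} and \eqref{eq-disc},
\begin{align*}
v(\pi^*R)&\geq 2\mu\sum_{i=1}^2\bigl(v_C(g_i')-\mu a(v,C)\bigr)+e\mu^2(\kappa-2\delta)\\
&=2\mu\sum_{i=1}^2\bigl(v(D_i)-\mu a(v,X)\bigr)+e\mu^2(4\alpha+2\delta-3\kappa).
\end{align*}
By Proposition \ref{prop-weight}, we have $4\alpha+2\delta-3\kappa\geq\alpha\geq 0$. Since $v(D_i)\geq m_v$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-adj}]
If $\mu=0$, the class in question is the semiample class $M$. So assume that $\mu>0$. The assertion is unchanged if $M$ is replaced by a positive multiple.

\mni
A nonzero section of a multiple of $M$ has finitely many zeros on $X_K$. By prime avoidance, some section of a further multiple vanishes at none of them. So we may assume that $\mu$ is an integer, and that $M$ has sections $s_1,s_2$ with no common zero on $X_K$. Let $D_1$ and $D_2$ be the divisors of zeros and of poles on $X$ of the rational function $h=s_1/s_2$. They satisfy the hypotheses at the start of this section.

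\mni
For every prime divisor $E$ of $Y$, put
$$
m_E=\min_i\ord_E(\phi^*D_i),\qquad a_E=a(\ord_E,X).
$$
The divisor of zeros of $h$ on $Y$ is $\phi^*D_1-\sum m_EE$, and it is bounded above by the divisor of $s_1$. Thus there is an effective divisor $G$ on $Y$ with
$$
M\sim\phi^*D_1-\sum_E m_EE+G,\qquad K_Y\sim\phi^*K_X+\sum_E a_EE.
$$
Together with \eqref{eq-class}, this gives
$$
4\mu(M+\mu K_Y)-\mu^2\rho^*(4K_S+\Delta)\sim
4\mu G+\sum_E\bigl(\ord_E(\rho^*R)-4\mu(m_E-\mu a_E)\bigr)E.
$$
The right side is effective by Proposition \ref{prop-res}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\mni
Assume now that $4K_S+\Delta$ is pseudoeffective. Let $Y$, $M$ and $\mu$ be as in Theorem \ref{thm-adj}, and put $n=\dim Y$. Let $N$ be a product of $n-1$ semiample Cartier classes on $Y$. Every effective Weil divisor has nonnegative intersection number with $N$. For $H$ ample on $S$ and rational $\epsilon>0$, the class $4K_S+\Delta+\epsilon H$ is big, so that it has an effective multiple. Letting $\epsilon$ tend to $0$ gives $\rho^*(4K_S+\Delta)\cdot N\geq 0$. Thus Theorem \ref{thm-adj} implies
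\begin{equation} \label{eq-num}
(M+\mu K_Y)\cdot N\geq 0.
\end{equation}

\mni
We also use the following observation. Let $f:Y\to T$ be a surjective morphism of projective varieties, and let $A$ be ample on $T$. If $\deg j^*f^*A=0$, then the $K$-morphism $X_K\to T_K$ is constant. Since $H^0(X_K,\OO)=K$, it factors through a $K$-point. Thus
\begin{equation} \label{eq-factor}
\deg j^*f^*A=0\quad\Longrightarrow\quad k(T)\subset K.
\end{equation}
Taking $f$ to be the identity shows that ample divisors on $Y$ have positive degree on $X_K$.

\begin{proof}[Proof of Corollary \ref{cor-neg}]
With $A$, $H$ and $m$ as in the definition of canonical negativity, apply \eqref{eq-num} to $M=f^*A$ and $N=(f^*A)^m\cdot H^{n-m-1}$. Since $M\cdot N=0$ and $K_Y\cdot N<0$, we get $\mu=0$. Now apply \eqref{eq-factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $f:Y\to T$ be a Mori fiber space with $Y$ birational to $X$, and put $m=\dim T$. Choose an integer $c>0$ and an ample divisor $A$ on $T$ such that
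$$
M=-cK_Y+f^*A
$$
is an ample Cartier divisor. For $N=(f^*A)^m\cdot M^{n-m-1}$, we have $-cK_Y\cdot N=M\cdot N>0$. So \eqref{eq-num} gives $\mu\leq c$.

\mni
Every closed point $P$ of $X_K$ defines a divisorial valuation that is trivial on $K$. Let $a_P$ be its discrepancy over $Y$. Since $Y$ is terminal, $a_P\geq 0$, with equality only if $j(P)$ is the generic point of a divisor. Since $K_X$ has degree $-2$ on $X_K$,
$$
2\mu=\deg j^*M=2c+c\sum_P a_P\deg P+\deg j^*f^*A.
$$
Because $\mu\leq c$, every $a_P$ is zero, and so is $\deg j^*f^*A$. By \eqref{eq-factor}, $k(T)\subset K$.

\mni
For the opposite inclusion, let $E$ be a prime divisor of $Y$ whose valuation is nontrivial on $K$. The image of $j$ consists of the generic point of $Y$ and of generic points of divisors whose valuations are trivial on $K$. So this image is disjoint from $E$, and the $\QQ$-Cartier divisor $E$ has degree $0$ on $X_K$. Suppose that $E$ dominates $T$. Since the relative Picard number is $1$, then $E$ is $f$-ample. So $E+lf^*A$ is ample for $l\gg 0$, yet it has degree $0$ on $X_K$. This is impossible, so $E$ does not dominate $T$.

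\mni
It follows that an element of $K^\times$ has no zeros or poles on the generic fiber of $f$. That fiber is normal, and its ring of global functions is $k(T)$. Thus $K=k(T)$. The generic fibers of $f$ and $\pi$ are now regular projective $K$-curves with the same function field. So the birational map between them is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-hyp}]
Let $X\subset\PP^r\times\PP^2$ be a smooth hypersurface of bidegree $(d,2)$, at first with any $d\geq 1$. It is an ample divisor of dimension $\geq 3$. By the K\"unneth formula and the restriction sequence, $H^i(X,\OO_X(-lX))$ vanishes for $i=1,2$ and $l>0$. Under these conditions, Grothendieck's Lefschetz theorem says that restriction of Picard groups to $X$ is an isomorphism, \cite[Expos\'e XII, Corollaire 3.6]{SGA2}.

\mni
Thus a prime divisor of $X$ that does not dominate $\PP^r$ has class pulled back from $\PP^r$. Since $\pi_*\OO_X=\OO_{\PP^r}$, the divisor is itself a pullback. It follows that $\pi:X\to\PP^r$ is both a standard conic bundle and a Mori fiber space. Its discriminant class has degree $3d$.

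\mni
If $3d\geq 4(r+1)$, then Theorem \ref{thm-main} applies over $k$ and over $\overline{k}$. Since $\PP^{r+1}$ is a Mori fiber space over a point, $X$ is not rational over $\overline{k}$. Also, a birational map to a smooth hypersurface of bidegree $(d',2)$ covers a birational self-map of $\PP^r$ and is an isomorphism on generic fibers. By Theorem \ref{thm-pluri}, this self-map identifies the section rings of $\OO(3(d-r-1))$ and $\OO(3(d'-r-1))$. Since $d>r+1$, comparing dimensions gives $d'=d$. Taking $\text{Proj}$ shows that the self-map is an automorphism of $\PP^r$.
\end{proof}

\end{document}
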